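\documentclass{amsart}
\usepackage[top=40mm, bottom=40mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Homothetic sections of star bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two star bodies in $\R^n$ whose corresponding $k$-dimensional
central sections are homothetic, for some $2\le k\le n-1$, are either dilates of
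each other or homothetic ellipsoids. This removes the convexity assumption from
theorems of Rogers and of Burton and Mani, and it yields the false centre theorem
for star bodies. The radial functions are only required to be positive and
continuous.

The proof reduces to $\R^3$, where the translation parts of the homotheties define
a flow on the sphere. We lift this flow to the groupoid of projective equivalences
between the sections. All orbits turn out to be closed, one of them is a great
circle, and the holonomy of nearby orbits contains irrational rotations.
\end{abstract}

\maketitle

A \emph{star body} in $\R^n$ is a set of the form
\[
  K=\{ru \mid u\in S^{n-1},\ 0\le r\le \rho_K(u)\}
\]
with a continuous \emph{radial function} $\rho_K\colon S^{n-1}\to(0,\infty)$. Star
bodies form the natural class for questions about sections through the origin, and
a basic problem of geometric tomography is to recover a body from sections that are
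only known up to a group of transformations. We refer to \cite[Chapter 7]{Gardner}
for an account of this subject.

For the group of \emph{homotheties} $x\mapsto sx+t$ with $s>0$, the convex case is
classical. The first assertion below goes back to C.~A.~Rogers \cite{Rogers} (see
also \cite{Burton} and \cite[Theorem 7.1.1]{Gardner}) and the second to
G.~R.~Burton and P.~Mani \cite{BurtonMani}.

\begin{theorem*}
Let $2\le k\le n-1$ and let $K,L\subset\R^n$ be convex bodies with the origin in
their interiors. If $K\cap P$ and $L\cap P$ are homothetic for every
$k$-dimensional subspace $P$, then $K$ and $L$ are homothetic. If the homothety
between them moves the origin, then they are ellipsoids.
\end{theorem*}

The case $L=-K$ is the \emph{false centre theorem} of Aitchison, Petty and Rogers
\cite{APR} and Larman \cite{Larman} for an interior point. The hypothesis makes
sense for star bodies, and it is natural to ask whether convexity is needed, cf.\
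the problems in \cite[Chapter 7]{Gardner}. For translations this is a case of
\cite[Problem 7.3]{Gardner} on star bodies with congruent sections. That problem
has a positive answer for rotations of planar sections \cite{Ryabogin} and under
various additional hypotheses \cite{ACR}, but a negative one in general
\cite{Zhang}. To our knowledge, the published results for arbitrary translations
or homotheties all assume convexity. We prove that it can be dropped.

\begin{theorem*}
For star bodies $K,L\subset\R^n$ and $2\le k\le n-1$ the following assertions are
equivalent.
\begin{enumerate}[(a)]
  \item $K\cap P$ and $L\cap P$ are homothetic for every $k$-dimensional subspace
  $P$.
  \item $K=sL$ for some $s>0$, or $K$ and $L$ are homothetic ellipsoids.
\end{enumerate}
\end{theorem*}

In particular, a star body whose $k$-dimensional central sections all have a centre
of symmetry is symmetric about the origin or an ellipsoid. Our proof does not use
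the convex case.

The classical arguments rely on supporting planes and extremal chords. They cannot
simply be applied to convex hulls, since taking the convex hull does not commute
with taking sections. We instead rotate each plane in $\R^3$ about its own
translation vector. Along the resulting flow the section changes only by projective
maps, so that a closed orbit produces a projective symmetry of the section. An
irrational rotation among these symmetries forces the section to be an ellipse. The
device of differentiating a family of equivalences between sections to obtain
polynomial vector fields appears in the work of Ivanov, Mamaev and Nordskova on
Banach's isometric subspace problem \cite{IMN}. Topological arguments for fields of
sections, such as Lemma~\ref{lem:planes}, also have a long history, see
\cite{Montejano}.

\medskip
\textbf{Organization of the article.} Sections \ref{sec:field} to
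\ref{sec:holonomy} treat planar sections in $\R^3$. Section~\ref{sec:field}
introduces the flow. In Section~\ref{sec:transport} we lift it to the groupoid of
sections (Theorem~\ref{thm:transport}) and find two first integrals.
Section~\ref{sec:leaves} describes the orbits (Theorem~\ref{thm:leaves}), and
Section~\ref{sec:holonomy} uses their holonomy to identify the ellipsoids. The
results in arbitrary dimension are collected in Section~\ref{sec:applications}.

\medskip
\textbf{Terminology and Notation.} Ellipsoids and ellipses are solid and need not
be centred at the origin. For star bodies $K$ and $L$ we write
\[
  \Lambda(u)=\frac{\rho_K(u/|u|)}{\rho_L(u/|u|)}\qquad(u\neq0).
\]
The linear hull is denoted by $\lin$ and the rotation of $\R^2$ by a right angle by
$J$. For $0\ne u\in\R^3$, the symbol $u^\perp$ stands both for the plane orthogonal
to $u$ and for the great circle in which it meets $S^2$. We use the
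Poincar\'e--Bendixson theory of locally Lipschitz vector fields on $S^2$, see
\cite[Chapter VII]{Hartman}.

\section{The translation field and its leaves}\label{sec:field}

Until the end of Section~\ref{sec:holonomy}, $K$ and $L$ are star bodies in $\R^3$
whose sections $K_\xi=K\cap\xi^\perp$ and $L_\xi=L\cap\xi^\perp$ satisfy
\begin{equation}\label{eq:hyp}
  K_\xi=s(\xi)L_\xi+t(\xi),\qquad s(\xi)>0,\quad t(\xi)\in\xi^\perp,
\end{equation}
for all $\xi\in S^2$. Comparing areas and centroids shows that $s$ and $t$ are
uniquely determined, even and continuous. If $t\equiv0$, then $\Lambda$ is constant
on every plane, and so $K$ is a dilate of $L$. We therefore assume throughout that
\[
  U=\{\xi\in S^2\mid t(\xi)\ne0\}
\]
is nonempty.

\begin{definition}
For $\xi\in U$ the line $\R t(\xi)$ is the \emph{axis} of $\xi$. The
\emph{endpoints} $z^\pm(\xi)$ are the points of $\partial K$ in the directions
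$\pm t(\xi)$, and we set $\lambda^\pm(\xi)=\Lambda(\pm t(\xi))$.
\end{definition}

The homothety in \eqref{eq:hyp} preserves the axis and its orientation. Hence
\begin{equation}\label{eq:endpoints}
  z^\pm=\frac{s}{\lambda^\pm}z^\pm+t,\qquad
  \lambda^\pm-s=\pm\frac{|t|}{\rho_L(\pm t/|t|)}.
\end{equation}
In particular, $\lambda^-<s<\lambda^+$, and $\lambda^+-\lambda^-$ lies between two
positive constant multiples of $|t|$.

\begin{lemma}\label{lem:axis}
The following assertions hold.
\begin{enumerate}[(i)]
  \item If $\xi,\eta\in U$ have the same axis, then $s$, $t$ and $\lambda^\pm$ take
  the same values at $\xi$ and $\eta$.
  \item For every $\xi\in U$ the great circle $t(\xi)^\perp$ is contained in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only one homothety of a line maps a given segment onto another one, which gives
(i). If $t(\eta)=0$, then $\Lambda$ is constant on $\eta^\perp$. Since
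$\Lambda(t(\xi))\neq\Lambda(-t(\xi))$, this gives (ii).
\end{proof}

For local computations we rotate $\R^3$ and parametrize planes as graphs
$\{(x,a\cdot x)\mid x\in\R^2\}$ with $a\in\R^2$. We call this a \emph{chart}. It is
a gnomonic chart of $S^2$, so great circles correspond to lines. We identify each
plane with $\R^2$ by means of $x$ and write $K_a$, $L_a$, $s(a)$ and $t(a)$
accordingly.

The only regularity we need comes from the fact that $K_\xi$ is star-shaped about
both $0$ and $t(\xi)$, and $L_\xi$ about both $0$ and $-t(\xi)/s(\xi)$.

\begin{proposition}\label{prop:lipschitz}
The maps $s$ and $t$ are locally Lipschitz on $U$.
\end{proposition}
\begin{proof}
Work in a chart near a point $a_0$ with $t(a_0)\ne0$, and put $\eta_0=Jt(a_0)$. The
origin is an interior point of $K_{a_0}$. By compactness there is $c>0$ with the
following property: if $a$ is near $a_0$, $\eta$ is near $\pm\eta_0$, and $x$
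maximizes $\eta\cdot x$ on $K_a$, then $|\eta_0\cdot x|\ge 2c$. Fix $\delta>0$ such
that $|Jx\cdot t(b)|\ge c$ for all these $x$ whenever $|b-a_0|\le2\delta$.

Let $a,\eta,x$ be as above and let $\tilde a$ be near $a_0$. For
$b=a\pm\delta Jx/|x|$ we have $b\cdot x=a\cdot x$, so $x\in K_b$. Thus
$x_r=(1-r)x+rt(b)$ lies in $K_b$ for $0\le r\le1$. It also lies in $K_{\tilde a}$
provided that
\[
  0=(b-\tilde a)\cdot x_r=(1-r)(a-\tilde a)\cdot x+r(b-\tilde a)\cdot t(b).
\]
Here $(b-\tilde a)\cdot t(b)=\pm\delta Jx\cdot t(b)/|x|+O(|a-\tilde a|)$ is bounded
away from zero, and we may choose its sign. So there is a solution $r\in[0,1]$ with
$r=O(|a-\tilde a|)$. The support functions therefore satisfy
$h_{K_{\tilde a}}(\eta)\ge h_{K_a}(\eta)-O(|a-\tilde a|)$, and by symmetry
$a\mapsto h_{K_a}(\eta)$ is Lipschitz near $a_0$. The same argument applies to $L$.
Now
\[
  h_{K_a}(\pm\eta)=s(a)h_{L_a}(\pm\eta)\pm\eta\cdot t(a).
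\]
Adding the two equations shows that $s$ is Lipschitz. Using two independent vectors
$\eta$ near $\eta_0$ then shows that $t$ is Lipschitz.
\end{proof}

\begin{definition}
A \emph{leaf} is a maximal integral curve $\alpha\mapsto\xi(\alpha)$ of the vector
field $\xi\times t(\xi)$ on $U$. Primes denote derivatives with respect to
$\alpha$. For almost every $\alpha$ we set
\[
  \kappa=\det(\xi,t,t')=\det(\xi,\xi',\xi'').
\]
The leaf is \emph{straight} if $\kappa=0$ almost everywhere.
\end{definition}

\begin{remark}\label{rem:leaves}
Up to a positive factor, $\kappa$ is the geodesic curvature of the leaf. Since
$t'\in\xi^\perp$, it vanishes exactly when $t'\in\R t$. We shall also use the
following observations.
\begin{enumerate}[(i)]
  \item A great circle $u^\perp$ is tangent to a leaf at $\xi$ if and only if $\R u$
  is the axis of $\xi$.
  \item If $\kappa=0$ on an interval, then $s$ and $t$ are constant there by
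  Lemma~\ref{lem:axis}. Hence the straight leaves are those which are entire great
  circles.
  \item The antipodal map takes leaves to leaves, preserves the direction of time
  and reverses the sign of $\kappa$. In particular, a leaf containing a closed half
  of a great circle is straight.
\end{enumerate}
\end{remark}

\begin{example}
Let $K$ be the unit ball with centre $p$, where $0<|p|<1$, and let $L=-K$. Then
$s=1$ and $t(\xi)=2(p-(p\cdot\xi)\xi)$. The leaves are the circles of latitude about
$\R p$, and the equator is the only straight one.
\end{example}

\section{Transport in the groupoid of sections}\label{sec:transport}

In this section we show that the sections along a leaf are projectively equivalent
in a canonical way. We describe projective maps by linear maps of cones.

\begin{definition}
For $\xi\in U$ consider the cone
\[
  C_\xi=\{r(x,1)\mid x\in K_\xi,\ r\ge0\}\subset E_\xi=\xi^\perp\times\R
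\]
and its \emph{kernel} $N_\xi=\{d\in E_\xi\mid C_\xi+d\subset C_\xi\}$. The
\emph{groupoid of sections} $\G$ consists of the sets $\G_\xi^\eta$ of linear
isomorphisms $E_\xi\to E_\eta$ which map $C_\xi$ onto $C_\eta$.
\end{definition}

Since $K_\xi$ depends continuously on $\xi$, invertible limits of elements of $\G$
belong to $\G$. In particular, each isotropy group $\G_\xi^\xi$ is a closed subgroup
of $\mathrm{GL}(E_\xi)$. The kernels are closed convex cones and are preserved by
$\G$. Because $K_\xi$ is star-shaped about $0$ and $t$, the kernel $N_\xi$ contains
the vectors
\[
  e=(0,1)\qquad\text{and}\qquad f=(t,1)/s.
\]

\begin{lemma}\label{lem:isotropy}
For $\xi\in U$ the following assertions hold.
\begin{enumerate}[(i)]
  \item The stabilizer in $\G_\xi^\xi$ of an interior vector of $C_\xi$ is compact.
  \item If some $H\in\G_\xi^\xi$ has an eigenvalue whose argument is an irrational
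  multiple of $\pi$, then $K_\xi$ is an ellipse.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be the convex hull of $C_\xi$, a closed pointed cone with interior points.
The stabilizer of an interior vector $d$ preserves $D\cap(d-D)$, which is compact
and has nonempty interior. This proves (i).

By the Perron--Frobenius theorem for cones, the spectral radius of a linear map
preserving $D$ is an eigenvalue. In (ii), $H$ has only one real eigenvalue $r$.
Applying the theorem to $H$ and $H^{-1}$, we see that all eigenvalues have modulus
$r$. For a suitable inner product, the powers of $H/r$ are thus dense in the group
of rotations about a line. This group preserves $\partial C_\xi$. So the Jordan
curve $\partial K_\xi$ contains the boundary of an ellipse and coincides with it.
\end{proof}

\begin{definition}
A \emph{transport} along a leaf is a locally Lipschitz family
$M(\alpha)\in\G_{\xi(0)}^{\xi(\alpha)}$, regarded as maps into $\R^4$, such that
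$M(0)=\id$ and, almost everywhere,
\begin{equation}\label{eq:transport}
  M'M^{-1}f=0,\qquad M'M^{-1}e=sf'.
\end{equation}
\end{definition}

Given a transport, we pull everything back to $E_{\xi(0)}$ and write
\[
  X=M^{-1}e,\qquad T=M^{-1}f,\qquad W=M^{-1}(sf').
\]
Then $X$ and $T$ lie in $N_{\xi(0)}$, the plane $\lin(X,T)$ represents the axis, and
\begin{equation}\label{eq:XT}
  X'=-W,\qquad T'=W/s,\qquad (X+sT)'=s'T.
\end{equation}
Moreover, $\det(X,T,W)$ is $\kappa$ times a continuous nonvanishing function.

\begin{theorem}\label{thm:transport}
Along every leaf there is exactly one transport. It depends continuously on the
initial point $\xi(0)$, uniformly on compact time intervals.
\end{theorem}
\begin{proof}
Let $M_1$ and $M_2$ be transports. Then $Q=M_1^{-1}M_2$ is a locally Lipschitz path
in the isotropy group. Almost everywhere, $Q'Q^{-1}$ belongs to its Lie algebra and
annihilates $M_1^{-1}e$ and $M_1^{-1}f$ by \eqref{eq:transport}. Since $e$ is an
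interior vector, Lemma~\ref{lem:isotropy}~(i) shows that $Q'Q^{-1}$ is
skew-symmetric for some inner product. Its rank is at most one, so it vanishes. This
proves uniqueness.

Transports can be concatenated, and \eqref{eq:transport} is invariant under changes
of time. It thus suffices to prove existence and continuity for short times in a
chart, where we parametrize the leaves by $a'=Jt(a)$. The function
$\chi(a,x)=1_{K_a}(x)=1_K(x,a\cdot x)$ does not change when $a$ moves in the
direction $Jx$. Hence
\begin{equation}\label{eq:weak}
  \iint\chi\;Jx\cdot\nabla_a\varphi\dd a\dd x=0
\end{equation}
for Lipschitz functions $\varphi$ with compact support. Apply the corresponding
identity for $L$ to $(a,y)\mapsto s^3\varphi(a,sy+t)$ and substitute $x=sy+t$. With
$\sigma=D\log s$ and
\[
  w(a,x)=Dt\,J(x-t)+\sigma\big(J(x-t)\big)(x-t)
\]
this gives
\[
  \iint\chi\,\Big[J(x-t)\cdot\nabla_a\varphi+w\cdot\nabla_x\varphi
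  +3\sigma\big(J(x-t)\big)\varphi\Big]\dd a\dd x=0.
\]
The vector field $Y=(Jt,-w)$ has divergence $-3\sigma(J(x-t))$. Subtracting the last
identity from \eqref{eq:weak}, we therefore obtain
$\iint\chi\operatorname{div}(\varphi Y)\dd a\dd x=0$.

Introduce bi-Lipschitz flow box coordinates for $Jt$. By Liouville's formula for
their Jacobian and Fubini's theorem,
\[
  \partial_\alpha\chi=w\cdot\nabla_x\chi
\]
holds in the sense of distributions along almost every leaf in the box. We may also
assume that $s$ and $t$ are differentiable at almost every point of these leaves.
The field $w$ is polynomial in $x$ with bounded measurable coefficients. The
functions $\chi(a,\cdot)$ have uniformly bounded supports and depend continuously on
$a$ in $L^1$. By the method of characteristics, $K_{a(\alpha)}$ is the image of
$K_{a(0)}$ under the flow of $x'=-w$ for small $\alpha$. This holds at first up to
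null sets, and then exactly, since both sets are the closures of their interiors.

The field $-w$ is the projective vector field induced by the linear map
\[
  G(x,h)=\big(-Dt\,Jy+\sigma(Jy)t,\ \sigma(Jy)\big),\qquad y=x-ht,
\]
of $\R^2\times\R$. So the solution of $M'=GM$, $M(0)=\id$, maps cone onto cone.
Moreover, $Gf=0$ and
\[
  Ge=(t',0)-\frac{s'}{s}(t,1)=sf'.
\]
Returning from the chart to $\R^4$ adds to $G$ a term proportional to $a'\cdot x$,
which vanishes on $e$ and $f$. Thus $M$ is a transport.

These transports exist along almost every leaf in the box and are uniformly
Lipschitz together with their inverses. By the Arzel\`a--Ascoli theorem we can pass
to the limit along any leaf in the box. The relations \eqref{eq:transport} persist,
because $M'$ and $f'$ converge weak* and all other factors converge uniformly. The
same compactness argument and uniqueness yield the continuous dependence.
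\end{proof}

By \eqref{eq:endpoints}, the vectors
\[
  Z^\pm=\lambda^\pm T-X=\Big(\frac{\lambda^\pm}{s}-1\Big)M^{-1}(z^\pm,1)
\]
represent points $\zeta^\pm(\alpha)\in\partial K_{\xi(0)}$. We call the curves
$\zeta^\pm$ the \emph{tracks} of the leaf. They record how the endpoints move along
the boundary of the initial section.

\begin{proposition}\label{prop:integrals}
Along every leaf the following assertions hold.
\begin{enumerate}[(i)]
  \item The functions $\lambda^+$ and $\lambda^-$ are constant, and so
  $(Z^\pm)'=(1+\lambda^\pm/s)W$.
  \item Almost everywhere, $(\zeta^\pm)'=0$ if and only if $\kappa=0$.
  \item At almost every time with $\kappa\ne0$, the kernel $N_{\xi(0)}$ lies in a
  closed half-space bounded by $\lin(Z^+,W)$, and likewise for $\lin(Z^-,W)$.
\end{enumerate}
\end{proposition}

The proof rests on the following lemma, which makes the axis transversal to the
boundary.

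\begin{lemma}\label{lem:kernel}
If a leaf is not straight, then $\lin(X(\alpha),T(\alpha))$ meets the interior of
$N_{\xi(0)}$ for every $\alpha$.
\end{lemma}
\begin{proof}
Otherwise there is a linear functional $\ell\ne0$ which is nonnegative on
$N_{\xi(0)}$ and vanishes on $X$ and $T$ at some time. By \eqref{eq:XT}, the function
$y=\ell(X+sT)$ satisfies $|y'|\le|s'/s|\,y$. Gr\"onwall's inequality gives
$y\equiv0$, and hence $\ell(X)\equiv\ell(T)\equiv0$. Then $\ell(W)=0$, and so
$\kappa=0$, almost everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integrals}]
On a straight leaf $f$ is constant and $W=0$, so assume that the leaf is not
straight. We treat $Z=Z^+$ and $\lambda=\lambda^+$. For the other endpoint one uses
$-Z^-$. Write $C=C_{\xi(0)}$ and $N=N_{\xi(0)}$. Fix a time $\alpha$, choose
$d\in\lin(X,T)$ in the interior of $N$, and set
\[
  \gamma(Y)=\sup\{r\in\R\mid Y-rd\in C\}\qquad(Y\in E_{\xi(0)}).
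\]
This function is positively homogeneous, does not decrease in directions from $N$,
and satisfies $\gamma(Y+rd)=\gamma(Y)+r$. Hence it is Lipschitz and vanishes exactly
on $\partial C$.

Since $Z$ and $d$ span $\lin(X,T)$, we have $\gamma(Z+rT)=cr$ for small $r$, with
$c\neq0$. On the other hand, $\gamma$ vanishes at
\[
  Z(\alpha+h)=Z(\alpha)+\big(\lambda(\alpha+h)-\lambda(\alpha)\big)T(\alpha)+O(h).
\]
So $\lambda(\alpha+h)-\lambda(\alpha)=O(h)$. Locally $d$ can be chosen continuously
in $\alpha$, which makes the constants uniform. Thus $\lambda$ is locally Lipschitz.

Now let $\alpha$ be a time at which $s$, $t$, $\lambda$ and $M$ are differentiable
and \eqref{eq:transport} holds. Then
\begin{equation}\label{eq:Zprime}
  Z'=\lambda'T+(1+\lambda/s)W
\end{equation}
and $\gamma(Z+hZ')=o(h)$. The space $S=\lin(X,T,W)$ is spanned by $Z$, $d$ and $Z'$.
By the properties of $\gamma$, its restriction to $S$ is therefore differentiable at
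$Z$, and the derivative $\ell$ satisfies $\ell(Z)=\ell(Z')=0$ and $\ell(d)=1$. In
particular,
\begin{equation}\label{eq:transversal}
  \ker\ell\cap\lin(X,T)=\R Z.
\end{equation}

We claim that $\ell(W)=0$. For small $h\neq0$ the planes $\xi(\alpha)^\perp$ and
$\xi(\alpha+h)^\perp$ meet in a line with direction $t+\frac h2t'+o(h)$. Let
$z_h=r_h(t+\frac h2t'+o(h))$ be the point of $\partial K$ in this direction, so that
$z_h\to z^+=r_0t$. With $\mu=\lambda(\alpha)/s(\alpha)-1$, both vectors
\[
  Y_h=\mu M(\alpha)^{-1}(z_h,1),\qquad \tilde Y_h=\mu M(\alpha+h)^{-1}(z_h,1)
\]
lie in $\partial C$ and tend to $Z$. We have $Y_h\in S+o(h)$ and
\[
  Y_h=Z+\mu(r_h-r_0)(sT-X)+O(h).
\]
As $sT-X\notin\R Z$, the equation $\gamma(Y_h)=0$ and \eqref{eq:transversal} force
$Y_h=Z+O(h)$. From $M(\alpha+h)\tilde Y_h=M(\alpha)Y_h$ and $M'Z=-sf'$ we obtain
$\tilde Y_h=Y_h+hW+o(h)$. Thus
\[
  0=\gamma(\tilde Y_h)-\gamma(Y_h)=h\,\ell(W)+o(h),
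\]
which proves the claim.

Applying $\ell$ to \eqref{eq:Zprime} gives $\lambda'=0$ and hence (i). By
\eqref{eq:transversal}, $W$ lies in $\R Z$ if and only if it lies in $\lin(X,T)$,
which is (ii). If $\kappa\neq0$, then $S=E_{\xi(0)}$, $\ker\ell=\lin(Z,W)$, and
$\ell\ge0$ on $N$ by the monotonicity of $\gamma$. This is (iii).
\end{proof}

By \eqref{eq:endpoints}, each level set of $(\lambda^+,\lambda^-)$ is a compact
subset of $U$. Consequently, every leaf is relatively compact in $U$ and is defined
for all $\alpha\in\R$.

\section{The structure of the leaves}\label{sec:leaves}

We now show that the leaves are arranged as in the example of two balls.

\begin{theorem}\label{thm:leaves}
The following assertions hold.
\begin{enumerate}[(i)]
  \item Every leaf is a closed curve along which $\kappa$ does not change sign.
  \item There is exactly one straight leaf.
\end{enumerate}
\end{theorem}

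Call a leaf \emph{degenerate} if $(\lambda^+,\lambda^-)$ is constant in a
neighbourhood of one of its points. By Proposition~\ref{prop:integrals}~(i) it is
then constant in a neighbourhood of the whole leaf. We show that a leaf violating
(i) is degenerate, and then that degenerate leaves do not exist.

\begin{lemma}\label{lem:degenerate}
If a leaf is not closed, or if $\kappa$ changes sign along it, then it is
degenerate.
\end{lemma}
\begin{proof}
By the Poincar\'e--Bendixson theorem, a leaf which is not closed spirals towards a
closed leaf, and all nearby leaves spiral towards the same one. The continuous first
integrals $\lambda^\pm$ take the same values on all of them.

Suppose that $\kappa$ changes sign. Then there is a compact interval, possibly a
point, which meets the supports of both the positive and the negative part of
$\kappa$ and on which $\kappa=0$ almost everywhere. By Remark~\ref{rem:leaves} its
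image is an arc of a great circle of length less than $\pi$. In a suitable chart, a
slightly longer piece of the leaf is therefore the graph of a $C^1$ function $g$
whose derivative $\dot g$ is not monotone. After a reflection we find $A<B$ and
$p_0$ with
\[
  \max\{\dot g(A),\dot g(B)\}<p_0<\max_{[A,B]}\dot g.
\]
The nearby leaves are graphs over $[A,B]$ which are $C^1$-close to $g$. Let
$g_1<g_2$ be two such graphs and put
\[
  \psi(p)=\max_{A\le x\le y\le B}\big[(g_1(y)-py)-(g_2(x)-px)\big].
\]
If $g_1$ and $g_2$ are close enough to $g$, then $\psi(p_0)>0$, $\dot g_2(A)<p_0$
and $\dot g_1(B)<p_0$. For $p\ge\max\dot g_1$ we have $\psi(p)<0$. So $\psi(p)=0$
for some $p>p_0$. A maximizing pair for this $p$ satisfies $x<y$ because $g_1<g_2$,
and then $x\ne A$ and $y\neq B$ by the bounds on the derivatives. Hence
$\dot g_2(x)=p=\dot g_1(y)$, and $\psi(p)=0$ says that the two tangent lines
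coincide. By Remark~\ref{rem:leaves}~(i) and Lemma~\ref{lem:axis}, $\lambda^\pm$
take the same values on both graphs.
\end{proof}

\begin{lemma}\label{lem:flat}
Each track of a degenerate leaf is contained in a straight line.
\end{lemma}
\begin{proof}
Suppose that a track $\zeta=\zeta^\pm$ is not contained in a line. Then the leaf is
not straight, and $\zeta$ runs through an arc $\Sigma\subset\partial K_{\xi(0)}$
which is not a segment. The convex hull of $\Sigma$ has an extreme point
$y\in\Sigma$ other than the ends of $\Sigma$. Since $\zeta$ passes from one side of
$y$ to the other, there is a compact interval $I$, possibly a point, such that
$\zeta=y$ on $I$ and $\zeta$ takes values on both sides of $y$ at times arbitrarily
close to $I$. By Proposition~\ref{prop:integrals}~(ii), $t$ has a constant value
$t_0$ on $I$, and $\xi(I)$ is a proper subarc of the great circle $t_0^\perp$.

Let $x=x(\alpha)\in\partial K_{\xi(\alpha)}$ be the image of $y$ under the
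projective map induced by $M(\alpha)$. Consider times $\alpha$ near $I$ with
$\zeta(\alpha)\ne y$, so that $x$ is close to but different from $z^\pm$. Put
$u=x-t$ for the sign $+$ and $u=-x$ for the sign $-$. The direction of $u$ is close
to that of $t_0$. We claim that
\begin{equation}\label{eq:different}
  \Lambda(\pm u)\neq\lambda^\pm.
\end{equation}
Indeed, suppose that equality holds. For the sign $+$, the point $(x-t)/s$ lies in
$\partial L$, so $\partial K$ contains
\[
  \frac{\lambda^+}{s}(x-t)=z^++\frac{\lambda^+}{s}(x-z^+).
\]
For the sign $-$, the point $x/\lambda^-$ lies in $\partial L$, so $\partial K$
contains
\[
  \frac{s}{\lambda^-}x+t=z^-+\frac{s}{\lambda^-}(x-z^-).
\]
As $\lambda^-<s<\lambda^+$, in both cases $x$ lies strictly between two nearby
points of $\partial K_{\xi(\alpha)}$. Then $y$ lies strictly between two points of
$\Sigma$, which is impossible. This proves \eqref{eq:different}.

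Extend $\xi(I)$ at both ends to a closed arc $B\subset t_0^\perp$, so slightly that
near $B$ the functions $\lambda^\pm$ are constant and $t$ is close to $t_0$. Let
$B_u$ be the corresponding nearby arc of $u^\perp$, which contains $\xi(\alpha)$. By
\eqref{eq:different}, no point of $B_u$ has axis $\R u$. So the function
$\eta\mapsto\det(\eta,t(\eta),u)$ has constant sign on $B_u$. Evaluating it at
$\xi(\alpha)$ shows that this sign is determined by the side of $y$ on which
$\zeta(\alpha)$ lies. Both signs thus occur as $\alpha$ approaches $I$, and in the
limit
\[
  \det(\eta,t(\eta),t_0)=0\qquad\text{for all }\eta\in B.
\]
Hence $B$ is a piece of the leaf. But then $\zeta=y$ in a neighbourhood of $I$ by
Proposition~\ref{prop:integrals}~(ii), a contradiction.
\end{proof}

\begin{proposition}\label{prop:nondegenerate}
No leaf is degenerate.
\end{proposition}
\begin{proof}
Suppose otherwise, and let $\Omega$ be a connected component of the open set formed
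by the degenerate leaves. The functions $\lambda^\pm$ are constant on $\Omega$, so
$\overline\Omega\subset U$. Since $t$ has a zero on $S^2$, the boundary
$\partial\Omega$ is nonempty. It is a union of leaves. Let $\Gamma$ be one of them.
Then $\Gamma$ is not degenerate, so by Lemma~\ref{lem:degenerate} it is closed and
$\kappa$ does not change sign along it. As a simple closed locally convex curve,
$\Gamma$ bounds on its convex side a convex disc contained in a closed hemisphere.
If $\Gamma$ is straight, we regard both sides as convex.

The set $\Omega$ contains a one-sided neighbourhood of $\Gamma$. Otherwise, other
closed leaves of $\partial\Omega$ would accumulate at $\Gamma$ from the side of
$\Omega$ and would disconnect $\Omega$. We claim that $\Omega$ lies on the convex
side. For this we may assume that $\Gamma$ is not straight. It suffices to show that
$\lambda^\pm$ are constant near a point of $\Gamma$ on the convex side, since they
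cannot be constant on both sides.

By Lemma~\ref{lem:flat} and the continuity in Theorem~\ref{thm:transport}, the
tracks of $\Gamma$ are contained in straight lines. Choose a point $\xi\in\Gamma$ at
which $\kappa$ and $(\zeta^\pm)'$ exist and are nonzero. Then each $z^\pm(\xi)$ is
an inner point of a segment in $\partial K_\xi$. By \eqref{eq:hyp},
$z^\pm/\lambda^\pm$ is an inner point of a parallel segment in $\partial L_\xi$. It
follows that
\[
  \Lambda(\pm u)=\lambda^\pm(\xi)\qquad\text{for all }u\in\xi^\perp
  \text{ near }t(\xi).
\]
The great circles $u^\perp$ pass through $\xi$ at a small angle to $\Gamma$ and cut
out short chords of the convex disc. Let $\beta$ be a transversal flow box
coordinate which vanishes on $\Gamma$ and is positive on the convex side. On each
chord, $\beta$ attains a positive maximum at an inner point $\eta$. There $u^\perp$
is tangent to a leaf, and so $\lambda^\pm(\eta)=\Lambda(\pm u)=\lambda^\pm(\xi)$.
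The maximum depends continuously on the angle and tends to zero with it. Its values
thus fill an interval $(0,\beta_0)$, which proves the claim.

For each leaf in $\partial\Omega$, the closed disc it bounds on the side away from
$\Omega$ therefore contains a closed hemisphere. These discs are pairwise disjoint,
whereas any two closed hemispheres meet. So $\partial\Omega$ is a single leaf, and
$\Omega$ is a disc bounded by a periodic orbit. Such a disc contains a zero of the
vector field, contrary to $\Omega\subset U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leaves}]
Assertion (i) follows from Lemma~\ref{lem:degenerate} and
Proposition~\ref{prop:nondegenerate}. There is at most one straight leaf, since two
great circles meet. Suppose that there is none. Then $\kappa$ has a well-defined
sign on each leaf. This sign is locally constant on $U$, because for fixed $r$ the
integral $\int_0^r\det(\xi,t,t')\dd\alpha$ depends continuously on $\xi(0)$. It is
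reversed by the antipodal map. This is impossible, since $U$ contains a great circle
by Lemma~\ref{lem:axis}~(ii).
\end{proof}

\section{Holonomy near the straight leaf}\label{sec:holonomy}

Let $\Gamma_0$ be the straight leaf and let $s_0$ and $t_0$ be the values of $s$ and
$t$ on it. The planes $\xi^\perp$ with $\xi\in\Gamma_0$ are all the planes
containing $t_0$. They cover $\R^3$, and so
\begin{equation}\label{eq:global}
  K=s_0L+t_0.
\end{equation}
It remains to determine the shape of $K$.

\begin{theorem}\label{thm:three}
If star bodies $K,L\subset\R^3$ satisfy \eqref{eq:hyp} with $t\not\equiv0$, then
they are homothetic ellipsoids.
\end{theorem}

Choose a short transversal $\beta\mapsto\xi_\beta$ to $\Gamma_0$ with
$\xi_0\in\Gamma_0$. The leaf $\Gamma_\beta$ through $\xi_\beta$ is closed. Its
period $\omega_\beta$ is the first return time to the transversal and depends
continuously on $\beta$. We define its \emph{holonomy} by
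\[
  H_\beta=M(\omega_\beta)\in\G_{\xi_\beta}^{\xi_\beta}.
\]
Uniqueness of the transport gives $M(\alpha+\omega_\beta)=M(\alpha)H_\beta$. We
identify all $E_{\xi_\beta}$ with $\R^2\times\R$ by a chart. Then $H_\beta$ depends
continuously on $\beta$ and has positive determinant. The map $H_0$ fixes $e$ and
$f$ and lies in a compact group by Lemma~\ref{lem:isotropy}~(i), so $H_0=\id$.

\begin{lemma}\label{lem:rotation}
There are arbitrarily small $\beta$ for which $H_\beta$ has a nonreal eigenvalue.
\end{lemma}
\begin{proof}
Choose linear coordinates $(x_1,x_2)$ in $\R^2$ with $t_0=(1,0)$. Fix a small
compact neighbourhood $\mathcal V$ of the identity in $\mathrm{GL}_3(\R)$ which
contains no nontrivial subgroup and no map with eigenvalue $-1$. Let $\beta\ne0$ be
small and let $\nu\ge1$ be such that $H_\beta^j\in\mathcal V$ for $0\le j<\nu$. We
follow $\Gamma_\beta$ over the time interval $I=[0,\nu\omega_\beta]$. Below, $c$
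denotes constants independent of $\beta$ and $\nu$.

Along $\Gamma_0$ the vectors $X$ and $T$ are constant. If $\mathcal V$ and $\beta$
are small, they therefore stay close to $e$ and $f(\xi_0)$ throughout $I$. We may
assume that the points $p,q,m\in\R^2$ represented by $X$, $T$ and $X+sT$ stay within
distance $1/10$ of $(0,0)$, $(1,0)$ and $(1/2,0)$, respectively. Write the line
$A_\alpha$ through these three points as $x_2=\theta(\alpha)x_1+b(\alpha)$. By
\eqref{eq:XT} the velocity of $m$ is parallel to $A_\alpha$, which means that
\begin{equation}\label{eq:pivot}
  b'=-m_1\theta'.
\end{equation}
The velocity of $p$ transversal to $A_\alpha$ is then $(p_1-m_1)\theta'$. Comparing
with $X'=-W$, we see that $\theta'$ is $\kappa$ times a continuous nonvanishing
function. By Theorem~\ref{thm:leaves}, $\theta$ is monotone and not constant over a
period. In particular $H_\beta\neq\id$. Its positive powers cannot all lie in
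$\mathcal V$, and from now on we take $\nu=\nu_\beta$ to be the least positive
integer with $H_\beta^\nu\notin\mathcal V$.

We next bound the lengths of the tracks. Let $\Theta>0$ be the variation of $\theta$
on $I$. For $\alpha\in I$ choose an end $\tilde\alpha$ of $I$ with
$|\theta(\tilde\alpha)-\theta(\alpha)|\ge\Theta/2$. By \eqref{eq:pivot}, the height
of $A_{\tilde\alpha}$ above $A_\alpha$ at the abscissa $x_1$ is
$\int_\alpha^{\tilde\alpha}(x_1-m_1)\dd\theta$. So $p(\tilde\alpha)$ and
$q(\tilde\alpha)$ lie on opposite sides of $A_\alpha$, at vertical distances at
least $3\Theta/20$. Both are represented by vectors in the kernel. For either track
$\zeta=\zeta^\pm$ we have
\[
  \zeta'=\zeta_1'\,(1,\theta)+(\zeta_1-m_1)\theta'\,(0,1).
\]
By Proposition~\ref{prop:integrals}, for almost every $\alpha$ either $\zeta'=0$ or
the line $\zeta+\R\zeta'$ does not strictly separate $p(\tilde\alpha)$ from
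$q(\tilde\alpha)$. Its slope relative to $A_\alpha$ is then at least $\Theta/c$ in
absolute value. Hence $|\zeta_1'|\le c|\theta'|/\Theta$ and
$\int_I|\zeta'|\dd\alpha\le c$.

By Proposition~\ref{prop:integrals}~(i), $|(\zeta^\pm)'|$ controls $W$ modulo
$\R Z^\pm$. The vectors $Z^+$ and $Z^-$ stay close to two fixed independent vectors.
Therefore $\int_I|W|\dd\alpha\le c$.

Now consider $R=X+s_0T$. By \eqref{eq:XT} we have $R'=(s_0/s-1)W$, and so
\[
  \big|H_\beta^{-\nu}R(0)-R(0)\big|
  \le c\,\sup_{\Gamma_\beta}\Big|\frac{s_0}{s}-1\Big|\longrightarrow0
  \qquad(\beta\to0).
\]
Since $H_\beta\to\id$, along some sequence $\beta\to0$ the powers
$H_\beta^{\nu_\beta}$ converge to a map $H\in\partial\mathcal V$. Then $H\neq\id$,
$H$ belongs to $\G_{\xi_0}^{\xi_0}$, and $H$ fixes the interior vector
$\lim R(0)=(t_0,2)$. By Lemma~\ref{lem:isotropy}~(i) it is orthogonal for some inner
product. As $-1$ is not an eigenvalue, $H$ has a nonreal eigenvalue. The same is
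then true of $H_\beta^{\nu_\beta}$, and hence of $H_\beta$, for all small $\beta$ in
the sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The eigenvalues of $H_\beta$ vary continuously and equal $1$ at $\beta=0$. By
Lemma~\ref{lem:rotation} there are arbitrarily small $\beta\neq0$ for which one of
them has as argument an irrational multiple of $\pi$. By
Lemma~\ref{lem:isotropy}~(ii) and Theorem~\ref{thm:transport}, all sections $K_\xi$
along such a leaf $\Gamma_\beta$ are ellipses. In the limit, so are all sections
along $\Gamma_0$.

Let $F(x)=|x|/\rho_K(x/|x|)$ be the gauge of $K$ and put
\begin{equation}\label{eq:lq}
  \ell_K(x)=F(x)-F(-x),\qquad q_K(x)=F(x)F(-x).
\end{equation}
Then $K=\{\ell_K+q_K\le1\}$. An ellipse with the origin in its interior has the form
$\{\ell+q\le1\}$ with $\ell$ linear and $q$ a positive definite quadratic form, and
its gauge is the positive root of $F^2=\ell F+q$. So $\ell_K$ is linear and $q_K$ is
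quadratic on every plane that meets $K$ in an ellipse.

A leaf that is not straight does not lie in finitely many great circles. Hence there
are five planes with elliptic sections, no three of which contain a common line. Let
$\ell$ and $q$ be the linear and the quadratic form on $\R^3$ which agree with
$\ell_K$ and $q_K$ on the first three. (To see that they exist, take these as
coordinate planes.) Such forms on a plane are determined by their values on three
distinct lines. So the agreement extends to the other two planes. It then extends to
every further plane with an elliptic section, since such a plane meets the five in
at least three distinct lines. The planes of $\Gamma_0$ cover $\R^3$, and thus
$\ell_K=\ell$ and $q_K=q$ everywhere. Hence $K$ is an ellipsoid, and
\eqref{eq:global} completes the proof.
\end{proof}

\section{Applications to sections in arbitrary dimension}\label{sec:applications}

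We finally deduce the results announced in the introduction. Throughout this
section, $K$ and $L$ are star bodies in $\R^n$ and $2\le k\le n-1$.

\begin{theorem}\label{thm:main}
The following assertions are equivalent.
\begin{enumerate}[(a)]
  \item $K\cap P$ and $L\cap P$ are homothetic for every $k$-dimensional subspace
  $P$.
  \item $K=sL$ for some $s>0$, or $K$ and $L$ are homothetic ellipsoids.
\end{enumerate}
\end{theorem}

A degree argument reduces the proof to planar sections.

\begin{lemma}\label{lem:planes}
If \textup{(a)} holds for some $k\ge3$, then it holds for $k=2$.
\end{lemma}
\begin{proof}
Let $P$ be a plane, let $Q\supset P$ be a subspace of dimension $k+1$, and let $S$
be the unit sphere of $Q\cap P^\perp$. For $\xi\in S$ let $t(\xi)$ be the
translation part of the homothety between the sections by $Q\cap\xi^\perp$. Its
orthogonal projection $v(\xi)$ onto $P^\perp$ is a continuous even tangent field on
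$S$. If $v$ had no zero, then $\xi\cos r+(v/|v|)\sin r$ for $0\le r\le\pi/2$ would
be a homotopy from the identity of $S$ to an even map. But even maps have even
degree. So $t(\xi)\in P$ for some $\xi$. The corresponding homothety preserves $P$
and maps $L\cap P$ onto $K\cap P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A linear map turns two homothetic ellipsoids into balls, so (b) implies (a).
Conversely, assume (a). By Lemma~\ref{lem:planes} we may take $k=2$. If all the
homotheties between the sections fix the origin, then $\Lambda$ is constant and
$K=sL$. Otherwise \eqref{eq:endpoints} provides a vector $u$ with
$\Lambda(u)\ne\Lambda(-u)$. Theorem~\ref{thm:three} then applies in every
three-dimensional subspace containing $u$, and every plane lies in such a subspace.
So all planar central sections of $K$ and $L$ are ellipses.

The functions $\ell_K$ and $q_K$ of \eqref{eq:lq} are thus linear and quadratic,
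respectively, on every plane. Hence $\ell_K$ is linear on $\R^n$, and $q_K$
satisfies the parallelogram law and is a positive definite quadratic form. So $K$ is
an ellipsoid, and likewise $L$. Since the sections are homothetic, $q_K$ and $q_L$
are proportional on every plane, and therefore on $\R^n$. This means that $K$ and
$L$ are homothetic.
\end{proof}

For translations the list of exceptions becomes shorter.

\begin{corollary}\label{cor:translates}
The following assertions are equivalent.
\begin{enumerate}[(a)]
  \item $K\cap P$ is a translate of $L\cap P$ for every $k$-dimensional subspace
  $P$.
  \item $K=L$, or $K$ is an ellipsoid and $L=-K$.
\end{enumerate}
\end{corollary}
\begin{proof}
Sections of ellipsoids are centrally symmetric, so (b) implies (a). Assume (a). If
$K=sL$, then $s=1$. Otherwise, by Theorem~\ref{thm:main} and a linear change of
coordinates, $K$ and $L$ are balls, say with centres $p_1,p_2$ and radii $r_1,r_2$.
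Then
\[
  r_1^2-\operatorname{dist}(p_1,P)^2=r_2^2-\operatorname{dist}(p_2,P)^2
\]
for all $P$. Maximizing over $P$ gives $r_1=r_2$. So $p_1$ and $p_2$ have the same
distance from every $P$, and hence $p_2=\pm p_1$.
\end{proof}

Taking $L=-K$, we obtain the false centre theorem for star bodies.

\begin{corollary}
If $K\cap P$ has a centre of symmetry for every $k$-dimensional subspace $P$, then
$K=-K$ or $K$ is an ellipsoid.
\end{corollary}

\begin{thebibliography}{IMN23}
\footnotesize

\bibitem[ACR14]{ACR}
M.~A. Alfonseca, M.~Cordier and D.~Ryabogin,
\emph{On bodies with directly congruent projections and sections},
arXiv:1412.2727.

\bibitem[APR71]{APR}
P.~W. Aitchison, C.~M. Petty and C.~A. Rogers,
\emph{A convex body with a false centre is an ellipsoid},
Mathematika \textbf{18} (1971), 50--59.

\bibitem[BM78]{BurtonMani}
G.~R. Burton and P.~Mani,
\emph{A characterisation of the ellipsoid in terms of concurrent sections},
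Comment. Math. Helv. \textbf{53} (1978), 485--507.

\bibitem[Bur76]{Burton}
G.~R. Burton,
\emph{Sections of convex bodies},
J. London Math. Soc. (2) \textbf{12} (1976), 331--336.

\bibitem[Gar06]{Gardner}
R.~J. Gardner,
\emph{Geometric Tomography}, second edition,
Cambridge University Press, 2006.

\bibitem[Har64]{Hartman}
P.~Hartman,
\emph{Ordinary Differential Equations},
Wiley, 1964.

\bibitem[IMN23]{IMN}
S.~Ivanov, D.~Mamaev and A.~Nordskova,
\emph{Banach's isometric subspace problem in dimension four},
Invent. Math. \textbf{233} (2023), 1393--1425.

\bibitem[Lar74]{Larman}
D.~G. Larman,
\emph{A note on the false centre problem},
Mathematika \textbf{21} (1974), 216--227.

\bibitem[Mon23]{Montejano}
L.~Montejano,
\emph{Convex bodies all whose sections (projections) are equal},
European Congress of Mathematics, EMS Press, 2023, doi:10.4171/8ECM/24.

\bibitem[Rog65]{Rogers}
C.~A. Rogers,
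\emph{Sections and projections of convex bodies},
Portugal. Math. \textbf{24} (1965), 99--103.

\bibitem[Rya12]{Ryabogin}
D.~Ryabogin,
\emph{On the continual Rubik's cube},
Adv. Math. \textbf{231} (2012), 3429--3444.

\bibitem[Zha17]{Zhang}
N.~Zhang,
\emph{On bodies with congruent sections or projections},
arXiv:1711.10445.

\end{thebibliography}

\end{document}
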